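# Random relaxation accelerates steepest descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2002 Raydan and Svaiter observed that steepest descent becomes much faster when each exact line-search step is multiplied by an independent uniform number in $(0,2)$. We prove that on quadratics this change gives full acceleration. The number of iterations is $\sqrt\kappa\,\log(1/\varepsilon)$ up to logarithmic factors, in any dimension and in Hilbert space, where $\kappa$ is the condition number. In $\mathbb R^d$, the almost sure exponential rate has exact order $\kappa^{-1/2}$ for every matrix and every generic starting point. The method is monotone and memoryless, and it uses no information about the spectrum.

## 1. Introduction

Let $A$ be a bounded self-adjoint operator on a real Hilbert space, with spectral bounds $0<m\le M$, and let $\kappa=M/m$. We minimize $f(x)=\frac12(A(x-x^*),x-x^*)$ from a point $x_0\ne x^*$. Write $g_k=\nabla f(x_k)$ and $F_k=f(x_k)$, and consider

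$$x_{k+1}=x_k-\theta_k\frac{(g_k,g_k)}{(Ag_k,g_k)}\,g_k. \tag{1}$$

The choice $\theta_k\equiv1$ is steepest descent. Akaike [1] showed that its normalized gradients approach a two-cycle. Pronzato, Wynn and Zhigljavsky [2] extended this to Hilbert space and to a family of line searches. They also showed that the stable cycles need of order $\kappa\log(1/\varepsilon)$ iterations when the spectrum contains its midpoint.

Raydan and Svaiter [3] took the $\theta_k$ **independent and uniform on $(0,2)$**, as we do throughout, and observed a large speed-up. The closing remark of [2] records this phenomenon.

### Previous results

Convergence of (1) is proved in [3]. The Kantorovich inequality gives

$$F_{k+1}\le\Big(1-\theta_k(2-\theta_k)\frac{4\kappa}{(\kappa+1)^2}\Big)F_k; \tag{2}$$

see MacDonald, Murray and Tappenden [4]. This guarantee is weaker than the one for the unrelaxed method. The effect of relaxation has been studied numerically and in special cases, for example in [4, 5, 6]. To my knowledge, no general bound for (1) with better than linear dependence on $\kappa$ was known.

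The order $\sqrt\kappa$ is optimal for first-order methods in unbounded dimension [7]. Gradient descent is known to attain it with Chebyshev or arcsine step schedules, built from known or estimated spectral bounds [8, 9, 10, 11]. Iteration (1) has no such schedule and stores no estimates.

### New results

Let $\beta$ be the fraction of $\|g_0\|^2$ carried by the spectral interval $[M-m,M]$. It is positive under the nondegeneracy assumption of [2].

**Theorem 1 (complexity).** *There is an absolute constant $C$ with the following property. Suppose $\beta>0$, $0<\varepsilon\le1/3$ and $0<\delta<1$. With probability at least $1-\delta$, we have $F_k\le\varepsilon F_0$ for all*

$$k\ \ge\ C\sqrt\kappa\,\log\frac1\varepsilon\,\Big(\log\frac{2\kappa\log(1/\varepsilon)}{\beta\delta}\Big)^{C}.$$

For example, if $x_0-x^*$ has a uniformly random direction in $\mathbb R^d$, then $\beta\ge\delta^2/d$ with probability at least $1-\delta$. The exponent of the logarithm given by our proof is large and has not been optimized. In the asymptotic rate, the logarithms and $\beta$ disappear.

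**Theorem 2 (exact order of the rate).** *There are absolute constants $c,C>0$ such that in $\mathbb R^d$, for every $A$ and every $x_0$, almost surely*

$$\limsup_{k\to\infty}\frac1k\log F_k\le-\frac c{\sqrt\kappa}.$$

*If $g_0$ has nonzero components in both extreme eigenspaces, then almost surely also*

$$\liminf_{k\to\infty}\frac1k\log F_k\ge-\frac C{\sqrt\kappa}.$$

Both theorems apply to the randomly relaxed version of every algorithm in [2], including minimal residuals. Indeed, if the line search minimizes $(\phi(A)g,g)$, then $(\phi(A)A)^{1/2}g_k$ obeys the same recursion as the gradient in (1).

### The mechanism

Suppose the gradient consists of a low-frequency part and one spike at $M=1$. A random step multiplies the spike by a uniformly distributed factor. When this factor is small, the next Rayleigh quotient is about $a+\zeta^2$, where $a\ge m$ and $\zeta$ is uniform. This is the edge behaviour of the arcsine law. The identity

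$$\int_{\mathbb R}\log\Big|1-\frac t{a+\zeta^2}\Big|\,d\zeta=2\pi\big(\sqrt{(a-t)_+}-\sqrt a\big) \tag{3}$$

then produces the rate $\sqrt m$. The main difficulty is to show that the iteration creates this spectral gap by itself. Proposition 4 does that.

The description by spectral measures comes from [1, 2]. Logarithmic potentials and martingales are used for prescribed random steps in [9, 10, 11].

## 2. Preliminaries

Scale so that $M=1$ and $m=1/\kappa$. The symbols $c$, $C$, $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants only.

### One step

Let $\nu_k$ be the spectral probability measure of $g_k$. For a probability measure $\nu$ on $[m,1]$, let $\mu$ and $\mu_2$ be its first two moments, and put

$$\alpha=\frac\theta\mu,\qquad P=\int(1-\alpha s)^2d\nu,\qquad S^2=\frac1\mu\int s(1-\alpha s)^2d\nu,\quad S\ge0.$$

One step sends $\nu$ to $\nu'=(1-\alpha s)^2\nu/P$, whose mean is $\mu'=\mu S^2/P$. It multiplies $(g,g)$ by $P$ and $(Ag,g)$ by $S^2$. Almost surely, all $\nu_k$ are equivalent to $\nu_0$. We write

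$$p_{j,k}(s)=\prod_{j\le i<k}(1-\alpha_is),$$

so that $g_k=p_{j,k}(A)g_j$. In Sections 2–4, $\mathbb E$ averages over one $\theta$.

For $s>0$, the variable $|1-\alpha s|$ has density at most $\mu/s$. If $z\ge0$ has density at most $r$, then for $u\ge0$,

$$\mathbb E\log_+\frac uz\le ru,\qquad \mathbb E\log\Big(1+\frac{u^2}{z^2}\Big)\le\pi ru,\qquad \mathbb Ez^{-1/2}\le2\sqrt r. \tag{4}$$

### The potential

Let $H(q)=-q\log q-(1-q)\log(1-q)$, and define

$$h(t)=\mathbb E\log|1-\theta t|=\Big(1-\frac1{2t}\Big)\log|2t-1|-1.$$

Then

$$h(t)=-\sum_{n\ge1}\frac{(2t)^n}{n(n+1)}\quad(0\le t\le\tfrac12),\qquad h(t)=\log(2t)-1-H\Big(\frac1{2t}\Big)\quad(t\ge\tfrac12). \tag{5}$$

On $[0,\frac12]$, $h$ decreases from $0$ to $-1$, and $h(t)\le-t$. On $[\frac12,1]$, $h\le-1$. On $[1,\infty)$, $h(t)-\log t$ increases from $-1$ to $\log2-1$. Also, $th'(t)$ is bounded for $t\ge3/4$, and

$$|h(t)|\lesssim\log(1+t),\qquad |h(t(1+u))-h(t)|\lesssim|u|^{1/2}\log(1+t)\quad(|u|\le\tfrac12). \tag{6}$$

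For $s\le1$ and $\mu\le2s$,

$$h(1/\mu)-h(s/\mu)=\log(1/s)+H\Big(\frac\mu{2s}\Big)-H\Big(\frac\mu2\Big). \tag{7}$$

This is concave in $\mu$, because $\partial_\mu^2H(u\mu)=-u/(\mu(1-u\mu))$ decreases in $u$. Checking $\mu=0$ and $\mu=1$ gives

$$h(1/\mu)-h(s/\mu)\ge(2s-1)(1-s)\qquad(\tfrac12\le s\le1,\ \mu\le1). \tag{8}$$

### Ritz values

Suppose $\nu$ is not a point mass. Gauss quadrature gives a two-point probability measure with the same moments as $\nu$ up to order three. Its nodes satisfy $a<\mu<b$ and lie in the convex hull of the support of $\nu$. We may compute $P,S,\mu'$ from this measure. In particular,

$$\mu'=\frac{a+b\xi^2}{1+\xi^2},\qquad \xi=\chi\,\frac{1-\alpha b}{1-\alpha a},\qquad \chi=\sqrt{\frac{\mu-a}{b-\mu}},\qquad |1-\alpha a|\le1. \tag{9}$$

Exactness of the quadrature gives $a\int(1-s)^2d\nu\le\int s(1-s)^2d\nu$. Hence, for $\lambda,\eta\ge0$,

$$a\le\lambda+\frac{\eta^2+\nu((\lambda,1-\eta))}{(1-\mu)^2}. \tag{10}$$

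## 3. A drift inequality

The logarithm of the component at $\lambda$ has expected increment $h(\lambda/\mu)$, which can be large and positive. We therefore look one step further ahead. Define

$$V(t)=\mathbb E\log|1-t/\mu'|,\qquad W(\lambda)=\mathbb Eh(\lambda/\mu')=\frac1{2\lambda}\int_0^{2\lambda}V(t)\,dt,$$

$$\Gamma=\mathbb E\log S-h(1/\mu),\qquad \Omega=\mathbb E(1/\mu'-1/b)\ge0.$$

In this section $\nu$ is not a point mass. Put

$$y=\frac{1-\mu}{2-\mu},\qquad v(t)=\log(1-t)+1.9\,\frac{ty}{1-t}.$$

For $0\le t\le\mu$,

$$\frac{2ty}{1-t}\le\frac{2t}{2-t}\le-\log(1-t),\qquad\text{so}\qquad v(t)\le-\frac t{20}. \tag{11}$$

**Lemma 3.**

- (a) *If $0<t\le a$, then $V(t)\le v(t)-t\Omega$.*
- (b) *If $a<t<\mu$, then $V(t)\le v(t)-a\Omega$ and $V(t)+2\Gamma\le v(t)$.*
- (c) *If $\mu\le t\le1$, then $V(t)+2\Gamma\le2\sqrt{\mu(1-\mu)}\arcsin\sqrt t$.*
- (d) *$\Gamma\le2\sqrt{1-\mu}$.*
- (e) *If $\mu\le\lambda\le\frac12$, then $W(\lambda)+\Gamma\le2\lambda\log2$.*

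*Proof.* **(a)** Use $\log(1-t/\mu')\le\log(1-t/b)-t(1/\mu'-1/b)$.

**(b)** First suppose $b=1$. Define $\sigma\in(0,1)$ by

$$\sigma^2=\frac{(t-a)(1-\mu)}{(1-t)(\mu-a)}\le\frac{t(1-\mu)}{(1-t)\mu}.$$

By (9),

$$V(t)=\log(1-t)+J-\mathbb E\log(1+a/\xi^2),\qquad J=\mathbb E\log\Big|1-\sigma^2\frac{(1-\alpha a)^2}{(1-\alpha)^2}\Big|.$$

We have $\log(1+a/\xi^2)\ge a/(a+\xi^2)\ge a(1/\mu'-1)$ and $S^2\le(1-\alpha)^2(1+a/\xi^2)$. So the subtracted expectation is at least $\max\{a\Omega,2\Gamma\}$, and it remains to bound $J$.

Put $q=\mu/2$ and $d_\pm=\sigma(1-a)/(1\pm\sigma a)$. Then $0\le d_+\le d_-\le\sigma$ and $d_--d_+\le2\sigma^2a$. The expression inside $J$ vanishes at $\alpha=1+d_+$ and $\alpha=1-d_-$. Factoring it and using (5),

$$J=\log(1-\sigma^2a^2)+2H(q)-H(q+qd_+)-H(q-qd_-).$$

For $0\le u\le1$, let

$$j(u)=(1+u)\log(1+u)+(1-u)\log(1-u)=\sum_{n\ge1}\frac{u^{2n}}{n(2n-1)}\le(2\log2)u^2.$$

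Then

$$2H(q)-H(q+qd_-)-H(q-qd_-)=q\,j(d_-)+(1-q)\,j\Big(\frac{qd_-}{1-q}\Big)\le(2\log2)\frac{q\sigma^2}{1-q}.$$

By concavity of $H$, the rest of $J$ is at most

$$-\sigma^2a^2+2\sigma^2aqH'(q)\le\sigma^2q^2H'(q)^2\le\frac{q\sigma^2}{2(1-q)}.$$

For the last inequality, write $H'(q)=2u$; then $q(1-q)H'(q)^2=u^2/\cosh^2u\le\frac12$. Since $2\log2+\frac12<1.9$, we obtain $J\le1.9\,ty/(1-t)$.

For $b<1$, rescale by $b$ and use $h(b/\mu)\le h(1/\mu)$. This gives both claims with $v(t)$ replaced by

$$\log(1-t/b)+1.9\,\frac{t(b-\mu)}{(b-t)(2b-\mu)}.$$

The derivative of this expression in $b$ is at least $\frac t{b-t}\big[\frac1b-\frac{3.8(b-\mu)}{(2b-\mu)^2}\big]$. This is nonnegative because $(2b-\mu)^2\ge4b(b-\mu)$. So the expression is at most $v(t)$.

**(c)** Let $z=|1-\alpha|$. By convexity, $(1-\alpha s)^2\le1-s+sz^2$ on $[0,1]$. Hence $P\le1-\mu+\mu z^2$ and $S^2\le\max\{1,z^2\}$. The quantity $Q=\mu S^2-tP$ lies between $-tP$ and $(1-t)\mu S^2$. Since $(1-t)\mu\le t(1-\mu)$,

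$$V(t)+2\Gamma=\mathbb E\log\frac{|Q|}{\mu z^2}\le\mathbb E\log_+\Big(t+\frac{t(1-\mu)}{\mu z^2}\Big).$$

Now $z$ has density at most $\mu$, and $\int_0^\infty\log_+(t+t/u^2)\,du=2\arcsin\sqrt t$.

**(d)** The same convexity bound and $\mu_2/\mu\ge\mu$ give $S^2\le z^2+1-\mu$. Apply (4).

**(e)** Let $h_0=\max\{h(\lambda),\log2-1\}\le-2\lambda(1-\log2)$. For $t\ge\lambda$ we have $h(t)\le h_0+\log_+t$. Therefore

$$W(\lambda)+\mathbb E\log S\le h_0+\mathbb E\log X,\qquad X=\max\Big\{S,\frac{\lambda P}{\mu S}\Big\}.$$

Now put $r=\mu/b$ and $z=|1-\alpha b|$. The density of $z$ is at most $r$, and $\mathbb E\log z=h(b/\mu)\le h(1/\mu)+\log b$. So it suffices to prove $\mathbb E\log(bX/z)\le2\lambda$.

Let $1-p$ and $p$ be the quadrature weights, and let $u=|1-\alpha a|\le1$. Then

$$P=(1-p)u^2+pz^2,\qquad \mu S^2=(1-p)au^2+pbz^2.$$

Both $S$ and $P/S$ are nondecreasing in $u$, the latter because $\mu S^2\ge aP$. At $u=1$, $S$ lies between $1$ and $z$, and $P/S=(1-r)/S+rS$ is convex in $S$. Since $\lambda\ge\mu$, it follows that

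$$\frac{bX}z\le\max\Big\{b,\frac{\lambda Z}{rz}\Big\},\qquad Z=\max\Big\{1,\frac{1-r}z+rz\Big\}.$$

Note that $Z=1$ for $z$ between $1$ and $(1-r)/r$.

Suppose $r\le\lambda$. Then $Z\le1/z$ for $z\le1$, and $Z\le\max\{1,2rz\}$ for $z\ge1$. Hence

$$\log(bX/z)\le\log_+\frac\lambda{rz}+\log_+\frac1z.$$

By (4), the expectation is at most $\lambda+r\le2\lambda$.

Suppose $r>\lambda$, and put $\rho=\min\{1,(1-r)/r\}$. Then $Z\le z$ for $z\ge1$, and $Z\le\max\{1,\rho/z\}$ for $z\le1$. Since $b\le\lambda/r$,

$$\log(bX/z)\le\log\frac\lambda r+\log_+\frac1z+\log_+\frac\rho z.$$

The expectation is at most $\log(\lambda/r)+\min\{2r,1\}$. This decreases in $r$ and equals $2\lambda$ at $r=\lambda$. ∎

**Proposition 4.** *Let $0<\lambda\le\frac12$ and $c_\lambda=1.4\,\lambda/\log(1/\lambda)$. Then*

$$W(\lambda)+\Gamma+c_\lambda\big[h(\lambda/\mu)-h(1/\mu)\big]\le-\frac\lambda{100}+\frac{2\sqrt{1-\mu}\,(a-\lambda)_+}\lambda. \tag{12}$$

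*If $a\le\lambda<\mu$, one may subtract $a\Omega/4$ from the right side.*

*Proof.* Write $T=h(\lambda/\mu)-h(1/\mu)$ and $p=\mu/(2\lambda)$. By (7), $-T$ is concave in $p\in(0,1]$. It is nonnegative at $p=1$. For $p\le2/3$ it is at least $\log(1/\lambda)$, because $H(p)\ge H(\lambda p)$. Thus

$$c_\lambda T\le-1.4\,\lambda\min\{1,3(1-p)\}\qquad(p\le1). \tag{13}$$

*Case 1: $\mu\le\lambda$.* Combine (13) with Lemma 3(e), using $2\log2<1.39$.

For $\mu>\lambda$, write

$$W(\lambda)+\Gamma=\frac1{2\lambda}\Big[\int_0^\lambda V\,dt+\int_\lambda^{2\lambda}(V+2\Gamma)\,dt\Big].$$

By Lemma 3, the integrand is at most $v(t)$ for $t<\mu$, except that it may be larger by $4\sqrt{1-\mu}$ when $\lambda<t\le a$. This exception accounts for the last term of (12), and we omit it below. If $a\le\lambda$, the first integral also supplies the gain

$$\frac\Omega{2\lambda}\int_0^\lambda\min\{t,a\}\,dt\ge\frac{a\Omega}4.$$

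*Case 2: $\lambda<\mu\le2\lambda$.* By (11), the range $t<\mu$ contributes at most $-\lambda/80$. It suffices to show that (13) cancels the contribution of $[\mu,2\lambda]$.

The function $\sin^{-2}\varphi-\varphi^{-2}$ increases on $(0,\pi/2]$ to $1-4/\pi^2<0.6$. Hence $\arcsin\sqrt t\le\sqrt{t/(1-0.6t)}$. Since $\mu\ge pt$, Lemma 3(c) bounds the integrand by

$$2\sqrt{\mu t}\,\sqrt{\frac{1-pt}{1-0.6t}}.$$

If $p\ge2/3$, the contribution is at most $4\lambda(1-p)$, which suffices. If $1/2\le p\le2/3$, the fraction is at most $5/4$. By concavity of $\sqrt t$, the contribution is then at most $\lambda(1-p)\sqrt{10p(1+p)}$. This decreases in $p$ and is less than $1.37\lambda$ at $p=1/2$.

*Case 3: $\mu>2\lambda$.* Put

$$B=|h(\lambda)|\ge\lambda,\qquad E=\frac1{2\lambda}\int_0^{2\lambda}\frac{t\,dt}{1-t},\qquad y_0=\frac{1-2\lambda}{2-2\lambda}>y.$$

Direct calculation gives $E=-\lambda h'(\lambda)$ and $1-B=(1-2\lambda)(1+E)$. Inequality (11), with $2\lambda$ in place of $\mu$, gives $2y_0E\le B$. Consequently

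$$\frac1{2\lambda}\int_0^{2\lambda}v\,dt=-B+1.9yE\le-0.01B-0.99B(1-y/y_0).$$

By (5), $h$ is a concave function of $\log t$ for $t\le\frac12$. Together with $h(1/\mu)\ge\log(1/\mu)-1$, this gives

$$T\le1-B-(1+E)\log\frac1\mu\le(1+E)(\mu-2\lambda)=(1-B)(2-\mu)(1-y/y_0).$$

It therefore suffices to show $2(1-\lambda)c_\lambda(1-B)\le0.99B$. The series (5) gives $B\ge\lambda/(1-2\lambda/3)$, so we need only

$$2.83\,(1-\lambda)(1-5\lambda/3)\le\log(1/\lambda).$$

The left side is convex. Checking endpoints shows that it lies below $1+\log8-8\lambda$ on $[0,0.18]$ and below $1+\log4-4\lambda$ on $[0.18,0.5]$. Both lines are tangents to the convex function $\log(1/\lambda)$. ∎

## 4. One step in the presence of a gap

Let $0\le\eta\le\Lambda$. We say that $\nu$ has a *gap* if

$$w:=\nu([1-\eta,1])>0\qquad\text{and}\qquad\nu((\Lambda,1-\eta))\le\Lambda\mu.$$

Write $\omega=\min\{w,1-w\}$ and $w'=\nu'([1-\eta,1])$. Let $\bar s$ be the mean of $\nu$ conditioned on $[1-\eta,1]$.

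**Lemma 5.** *There are absolute constants $C_0,c_*,\Lambda_0>0$ with the following properties. Let $0<\lambda\le\Lambda\le\Lambda_0$, and let $\nu$ have a gap. Call $\nu$ balanced if $\omega\ge c_*$.*

- (i) *$\mathbb E(w')^{-1/4}\le C_0+\frac12w^{-1/4}$.*
- (ii) *$\mathbb E\log(1+\lambda/\mu')\lesssim\sqrt\lambda\,(\sqrt\omega+\Lambda^{1/4}w^{-1/4})$.*
- (iii) *There is $D=D(\nu,\lambda)\ge0$ such that, for all $s\in[\lambda/2,\lambda]$,*
$$-D-C\sqrt\lambda\,\Lambda^{1/16}w^{-1/4}\le W(s)\le-cD+C\sqrt\lambda\,\Lambda^{1/16}w^{-1/4}.$$
- (iv) *If $\nu$ is balanced, then $\min\{\mu,1-\mu\}\ge c_*/2>\Lambda$ and $a\Omega\gtrsim\sqrt a$. If also $a\le2\lambda$, then $\mathbb P(\alpha\le4,\ \lambda\le\mu'\le8\lambda)\gtrsim\sqrt\lambda$.*
- (v) *Suppose a probability distribution on measures with a gap gives $w^{-1/4}$ mean at most $4C_0+2$, and gives $h(1/\mu)$ mean at least $-\frac14$. Then balanced measures have probability at least $c_*$.*

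*Proof.* The constants are chosen in the order $C_0,c_*,\Lambda_0$. The gap implies

$$\mu\ge w/2,\qquad|\mu-w|\le2\Lambda,\qquad\int_{s<1-\eta}s^2d\nu\le2\Lambda\mu,\qquad\int s(1-s)\,d\nu\le2\Lambda.$$

Let $z=|1-\alpha\bar s|$. It has density at most $2\mu$, and $\alpha^2\le8(1+z^2)$. Before normalization, the new mass on $[1-\eta,1]$ is at least $wz^2$. The remaining mass is at most $1-w+2\Lambda\mu\alpha^2$. Hence

$$\frac1{2\mu'}\le\frac1{w'}\le1+\frac{1-w+16\Lambda\mu}{wz^2}+\frac{16\Lambda\mu}w. \tag{14}$$

**(i)** By (4) and (14),

$$\mathbb E(w')^{-1/4}\le1+C(\mu/w)^{1/4}\le C_0+C\Lambda^{1/4}w^{-1/4}.$$

**(ii)** By (4) and (14), the expectation is at most a constant times

$$\lambda+\mu\sqrt{\lambda(1-w+\Lambda)/w}+\sqrt{\lambda\Lambda\mu/w}.$$

If $w\ge\Lambda$, then $\mu\le3w$, and this is $O(\sqrt\lambda(\sqrt\omega+\sqrt\Lambda))$.

If $w<\Lambda$, it is $O(\sqrt{\lambda\Lambda\mu/w})$, and we need a second bound. Put $u=1-\alpha\mu_2/\mu$. Then $S\ge|u|$ by Cauchy–Schwarz, and $P=1-\theta-\theta u\le1+2S$. Thus $\mu/\mu'\le1+2/u^2$. Since $|u|$ has density at most $1$, the expectation is also $O(\sqrt{\lambda/\mu})$. The geometric mean of the two bounds is $O(\sqrt\lambda(\Lambda/w)^{1/4})$.

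**(iii)** If $\omega<\Lambda^{1/8}$, take $D=0$ and use (ii).

Otherwise $\mu\asymp w$ and $1-\mu\asymp1-w$. By quadrature, both $a(1-\mu)$ and $(1-b)\mu$ are at most $\int s(1-s)\,d\nu$. So $a$ and $1-b$ are $O(\Lambda^{7/8})$, and $\chi^2\asymp w/(1-w)$.

The variable $\zeta=\chi(1-\alpha b)$ is uniform on an interval containing $[-\chi,\chi]$, which contains $[-\Lambda^{1/8},\Lambda^{1/8}]$. Its density is $\rho=\mu/(2b\chi)\asymp\sqrt\omega$. By (9),

$$\alpha\le4\quad\text{and}\quad\mu'=(a+\zeta^2)(1+O(\Lambda^{1/4}))\qquad\text{if }|\zeta|\le\Lambda^{1/8}. \tag{15}$$

For all other $\zeta$ we have $\mu'\gtrsim\Lambda^{1/4}$, because $|\xi|\ge|\zeta|$. Now (6) gives

$$W(s)=\rho\int_{\mathbb R}h\Big(\frac s{a+\zeta^2}\Big)d\zeta+O\big(\sqrt\lambda\,\Lambda^{1/8}+\lambda\Lambda^{-1/4}\big).$$

The error is $O(\sqrt\lambda\,\Lambda^{1/8})$. Identity (3) follows from $\int_{\mathbb R}\log|1+u/\zeta^2|\,d\zeta=2\pi\sqrt{u_+}$. It shows that the main term is

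$$-2\pi\rho\,\mathbb E\big[\sqrt a-\sqrt{(a-\theta s)_+}\big].$$

The expectation here is $\asymp\min\{\sqrt a,\lambda/\sqrt a\}$, uniformly in $s$. Take $D=C\rho\min\{\sqrt a,\lambda/\sqrt a\}$.

**(iv)** The bounds on $\mu$ follow from $|\mu-w|\le2\Lambda$. Also (15) holds, and $\rho\gtrsim1$. On $\{\zeta^2\le a\}$ we have $1/\mu'-1/b\ge1/(4a)$, which gives $a\Omega\gtrsim\sqrt a$. For the last claim, use the event $\{2\lambda\le\zeta^2\le4\lambda\}$.

**(v)** For small $c_*$ and $\Lambda$, we have $h(1/\mu)\le-\frac12$ when $w>1-c_*$. In all cases $h(1/\mu)+\frac12\le\log(4/w)$. Hence

$$h(1/\mu)+\tfrac12\le Cc_*^{1/8}w^{-1/4}+\log(4/c_*)\,\mathbf 1\{\omega\ge c_*\}.$$

Take means and choose $c_*$ small. ∎

## 5. Proof of Theorem 2

The measures $\nu_k$ form a Feller chain on the compact simplex of probability measures on the eigenvalues. We study growth rates under its invariant measures, as is done in stochastic persistence theory [12]. For an invariant probability measure $\Pi$, put

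$$\gamma(\Pi)=-\int\mathbb E\log S\,d\Pi,\qquad U_\Pi(s)=\int h(s/\mu)\,d\Pi.$$

We have $|1-\alpha\mu_2/\mu|\le S\le1+2\kappa$. So for fixed $A$, the variables $\log S$ and $\log|1-\alpha s|$ have uniformly bounded second moments, and their means are continuous in $\nu$.

The set of atoms is almost surely unchanged by a step. It is therefore almost surely constant under an ergodic $\Pi$. For each such atom $s$, the ergodic theorem gives $k^{-1}\log\nu_k(\{s\})\to2U_\Pi(s)+2\gamma(\Pi)$. By stationarity the limit is zero. Thus

$$U_\Pi(s)=-\gamma(\Pi)\quad\text{for every atom }s. \tag{16}$$

**Lemma 6.** *Let $\Pi$ be ergodic, with smallest atom $m'$ and largest atom $M'$. Then*

$$\gamma(\Pi)\gtrsim\sqrt{m'/M'},\qquad\int\frac{m'}\mu\,d\Pi\lesssim\sqrt{m'/M'}.$$

*Proof.* Rescale so that $M'=1$. If there is one atom, then $\gamma=1$ and both claims hold. Otherwise let $\lambda$ be the second largest atom. By (8) and (16), $\lambda\le\frac12$. By (10), $a\le\lambda$.

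Integrate Proposition 4. By invariance and (16), the three terms on the left integrate to $-\gamma$, $0$ and $0$. Hence

$$\gamma\ge\frac\lambda{100}+\frac14\int_{\{\mu>\lambda\}}a\Omega\,d\Pi. \tag{17}$$

Suppose $\lambda\le\Lambda_0$. Then there is a gap with $\Lambda=\Lambda_0$ and $\eta=0$. Iterating Lemma 5(i) gives $\mathbb E[w_k^{-1/4}\mid\nu_0]\le2C_0+2^{-k}w_0^{-1/4}$. By truncation and invariance, $\int w^{-1/4}d\Pi\le2C_0$. The second claim now follows from invariance and Lemma 5(ii) at the scale $m'$.

For the first claim we may assume $\gamma\le\frac14$. By (16) and Lemma 5(v), balanced measures have probability at least $c_*$. Then (17), Lemma 5(iv) and $a\ge m'$ give $\gamma\gtrsim\sqrt{m'}$.

Suppose instead $\lambda>\Lambda_0$. Then $\gamma\gtrsim1$, which proves the first claim. Also $\int\log(1/\mu)\,d\Pi\le1+U_\Pi(1)\le1$. Splitting at $\mu=\sqrt{m'}$ gives

$$1\lesssim\gamma=-U_\Pi(m')\lesssim\int\frac{m'}\mu\,d\Pi\le\sqrt{m'}+\frac2{\log(1/m')}.$$

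So $m'\gtrsim1$, and the second claim is trivial. ∎

Now start from any $x_0$. For a Feller chain on a compact space, almost surely every limit point $\Pi$ of the empirical measures $k^{-1}\sum_{j<k}\delta_{\nu_j}$ is invariant [13]. Along the corresponding subsequence, the martingale strong law gives

$$k^{-1}\log F_k\to-2\gamma(\Pi),\qquad k^{-1}\log|p_{0,k}(s)|\to U_\Pi(s)$$

for each eigenvalue $s$. By ergodic decomposition and Lemma 6, $\gamma(\Pi)\gtrsim\sqrt m$. This proves the upper bound in Theorem 2.

Suppose $\nu_0$ charges $m$ and $1$. Since $\|g_k\|^2\ge\nu_0(\{s\})\,p_{0,k}(s)^2\|g_0\|^2$, we have $U_\Pi(s)+\gamma(\Pi)\le0$ for $s=m$ and $s=1$.

By (16) and the monotonicity of $h$ on $[1,\infty)$, each ergodic component satisfies $U(1)+\gamma\ge0$, with strict inequality if $M'<1$. So almost every component has $M'=1$. For such a component, Lemma 6 bounds the mean of $m/\mu$ by $Cm/\sqrt{m'}\le C\sqrt m$. Therefore

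$$\gamma(\Pi)\le-U_\Pi(m)\lesssim\int\frac m\mu\,d\Pi\lesssim\sqrt m.$$

This proves the lower bound. ∎

## 6. Proof of Theorem 1

Let $L$ be the least even integer exceeding $L_0+\log\frac{\kappa\log(1/\varepsilon)}{\beta\delta}$, where $L_0$ is a large absolute constant. Set

$$\Lambda=L^{-48},\quad\eta=\Lambda\sqrt m,\quad n=\lceil\Lambda^{-11}\sqrt\kappa\,\rceil,\quad N=\Lambda^{-5}n,\quad K=N\big(1+\lceil\log(1/\varepsilon)\rceil\big)\le e^{2L}.$$

We show that for each fixed $k_0\in[N,K-N]$,

$$\mathbb P\big(F_{k_0+N}>F_{k_0}/e\big)\le e^{-2L}. \tag{18}$$

Since $F_k$ is nonincreasing, a union bound over the multiples of $N$ then proves the theorem.

If $\kappa\le\Lambda^{-10}$, then (18) follows from (2) and Markov's inequality. If $\nu_0$ is a point mass, it follows from $F_{k+1}=(1-\theta_k)^2F_k$. We exclude these cases. Then

$$m\le\Lambda^4\eta,\qquad e^{-L}\le\eta\le\Lambda^6.$$

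A subscript $k$ denotes a quantity computed at step $k$, and $\mathbb E_k$ is expectation given $\theta_0,\dots,\theta_{k-1}$. We define $w_k$ and $\bar s_k$ as in Section 4, whether or not there is a gap. A set $I$ is *negligible* at time $k$ if $\nu_k(I)\le e^{-10L}$.

### Concentration

Let $\Psi(x)=x^2e^{|x|/2}$ and $0<q\le\frac12$. Suppose $X_i$ is determined by $\theta_0,\dots,\theta_i$, and put $v_i=\mathbb E_i\Psi(X_i)$. Taylor's formula gives $\mathbb E_ie^{\pm qX_i}\le\exp(\pm q\,\mathbb E_iX_i+q^2v_i)$. By Markov's inequality and a union bound, with probability at least $1-e^{-20L}$,

$$\Big|\sum_{j\le i<k}(X_i-\mathbb E_iX_i)\Big|\lesssim q\sum_{j\le i<k}v_i+\frac Lq\qquad\text{for all }0\le j<k\le K. \tag{19}$$

We use three cases.

**(C1)** If $X_i$ is $\log|1-\theta_iz_i|$ minus its conditional mean, with $z_i\in\mathbb C$ predictable, then $v_i\lesssim\min\{1,|z_i|\}$. Indeed, $X_i=O(|z_i|)$ when $|z_i|\le\frac14$, and $X_i=\log|\theta_i-1/z_i|+O(1)$ otherwise. This covers $\log S_i$ and $\frac12\log P_i$.

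**(C2)** If $X_i=\log|(1-\alpha_is)/(1-\alpha_is')|$ with $s,s'\in[\frac12,1]$, then $v_i\lesssim|s-s'|$. Indeed, $\alpha_i$ has density at most $\frac12$, and by scaling $\int_{\mathbb R}\Psi\big(\log\big|\frac{\alpha-r}{\alpha-r'}\big|\big)d\alpha=C|r-r'|$.

**(C3)** If $|X_i|\lesssim L$, apply (19) to $X_i/L$. This bounds the left side of (19) by $O(q\sum\mathbb E_i|X_i|+L^2/q)$.

Since $\Psi$ is convex, (C1) and (C2) also apply to predictable averages of such variables.

By Markov's polynomial inequality, the maximum modulus of a polynomial of degree at most $K$ on an interval is at most twice its maximum on $2K^2+1$ equally spaced points. We call these the *grid points* of the interval.

Below, (19) is applied to at most $e^{10L}$ sequences, all specified in advance. We work on the event that all these bounds hold. Since (19) is uniform in $j$ and $k$, it applies to random time intervals.

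### Step 1. The top of the spectrum becomes isolated

*The interval $[\frac12+\Lambda^4,1-\eta]$ is negligible for $n\le k\le K$.*

Let $\nu^{\rm top}$ be $\nu_0$ conditioned on $[1-m,1]$. For a grid point $s$ of the interval, put

$$X_i=\int\log\Big|\frac{1-\alpha_is}{1-\alpha_is'}\Big|\,d\nu^{\rm top}(s').$$

By (8), $\mathbb E_iX_i\le-(2s-1)(1-s)+Cm\le-\Lambda^4(1-s)$. By (C2), $v_i\lesssim1-s$. Taking $q=\Lambda^5$ gives, for $k\ge n$,

$$\log|p_{0,k}(s)|-\int\log|p_{0,k}|\,d\nu^{\rm top}\le-\tfrac12\Lambda^4\eta k+CL\Lambda^{-5}\le-20L.$$

Jensen's inequality gives $\|g_k\|^2\ge\beta\|g_0\|^2\exp\big(2\int\log|p_{0,k}|\,d\nu^{\rm top}\big)$. Since $\beta\ge e^{-L}$, the claim follows.

### Step 2. The top keeps some mass

*We have $w_k\ge e^{-CL}$ for $N\le k\le K$.*

Put $X_i=2\log|1-\alpha_i\bar s_i|-\log P_i$, so that $\log(w_{i+1}/w_i)\ge X_i$. Using Jensen's inequality and $h(1/\mu)\ge\log(1/\mu)-1$, we get

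$$\mathbb E_iX_i\ge-2-C\eta-\log\big(\tfrac43\mu_2-\mu^2\big),$$

where the moments are those of $\nu_i$. Since $\mu_2\le\mu$, this is always at least $-2$.

If $i\ge n$ and $w_i\le1/200$, Step 1 gives $\mu_2\le0.51\mu+0.01$. Then $\frac43\mu_2-\mu^2\le0.13$, so $\mathbb E_iX_i\ge0.03$.

Apply (C1) with a small absolute $q$, so that the error in $\sum_{j\le i<k}X_i$ is at most $0.01(k-j)+CL$. If some $j\in[n,k]$ has $w_j>1/200$, sum from the last such $j$ to obtain the claim. Otherwise,

$$\log w_k\ge\log\beta-2n+0.03(k-n)-0.01k-CL\ge-CL.$$

### Step 3. A gap opens

From now on assume $F_{k_0+N}>F_{k_0}/e$, and consider times in $[k_0,k_0+N]$. Put $G_k=\|g_k\|^2\nu_k/\|g_{k_0}\|^2$. Since $2mF_k\le\|g_k\|^2\le2F_k$,

$$e^{-L}\le G_k([m,1])\le e^L. \tag{20}$$

Let $\lambda_i=\frac12+(1-i)\Lambda^4$ and $k_i=k_0+in$, stopping when $\lambda_i=\Lambda$. We prove by induction on $i\ge1$ that *$[\lambda_i,\lambda_{i-1}]$ is negligible for $k_i\le k\le k_0+N$.*

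Write $\lambda=\lambda_i$ and $\tau=k-k_{i-1}\ge n$. Sums run over $k_{i-1}\le j<k$. By Step 1 and induction, $\nu_j((\lambda_{i-1},1-\eta))\le\eta^2$. By (10),

$$\sqrt{1-\mu_j}\,(a_j-\lambda)_+\le\Lambda^4+\sqrt{1-\mu_j}\,\min\Big\{1,\frac{2\eta^2}{(1-\mu_j)^2}\Big\}\le\Lambda^4+2\sqrt\eta\lesssim\Lambda^3.$$

Proposition 4 therefore gives

$$\sum\big[W_j(\lambda)+c_\lambda h(\lambda/\mu_j)+\mathbb E_j\log S_j-(1+c_\lambda)h(1/\mu_j)\big]\le-\frac{\lambda\tau}{200}.$$

Use (C1) and (C3) with $q=\Lambda^2$. Up to errors $O(L\Lambda^2\tau)$, the following hold.

- $\sum W_j(\lambda)$ equals $\sum h(\lambda/\mu_j)$.
- $\sum\mathbb E_j\log S_j$ equals $\sum\log S_j$, which telescopes to $O(L)$ by (20).
- $\sum h(1/\mu_j)$ equals $\sum\log|1-\alpha_j\bar s_j|$. This sum is at most $\frac12\log\big(G_k([1-\eta,1])/G_{k_{i-1}}([1-\eta,1])\big)$, which is at most $CL$ by (20) and Step 2.

Hence $\sum h(\lambda/\mu_j)\le-c\Lambda\tau$. By (6), replacing $\lambda$ by any $s\in[\lambda_i,\lambda_{i-1}]$ changes the sum by $O(L\Lambda^{3/2}\tau)$. Applying (C1) at the grid points gives $\sup|p_{k_{i-1},k}|\le2e^{-c\Lambda n}$ on this interval. With (20), this completes the induction.

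There are at most $\Lambda^{-4}$ stages. So throughout $[k_0+N/2,k_0+N]$ we have $\nu_k((\Lambda,1-\eta))\le e^{-9L}$. In particular, $\nu_k$ has a gap.

### Step 4. A block with many balanced times

Divide $[k_0+N/2,k_0+N)$ into blocks of length $2n$. There are more than $100L$ of them.

For a block starting at $j$, put $Y_k=w_k^{-1/4}$ if $w_j$ satisfies the bound of Step 2 and $\nu_j,\dots,\nu_k$ all have a gap. Otherwise put $Y_k=0$. This definition makes sense on the whole probability space, and Lemma 5(i) gives $\mathbb E_kY_{k+1}\le C_0+Y_k/2$. Thus $\mathbb E_jY_k\le2C_0+1$ for $k\ge j+n$.

With conditional probability at least $\frac12$, the sum of $Y_k$ over the second half of the block is therefore at most $(4C_0+2)n$. So outside an event of probability $2^{-100L}$, there is an interval $\mathcal B=[j_0,j_0+n)$ of times with a gap such that

$$\sum_{k\in\mathcal B}w_k^{-1/4}\le(4C_0+2)n. \tag{21}$$

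By Step 2 and (20), some grid point $s\in[1-\eta,1]$ has $\log|p_{j_0,j_0+n}(s)|\ge-CL$. By (C1) and (8), $\sum_{k\in\mathcal B}h(1/\mu_k)\ge-n/4$. Lemma 5(v) now shows that *at least $c_*n$ times in $\mathcal B$ are balanced.*

### Step 5. Each low band is rarely visible

The $O(L)$ bands $I=(\lambda/2,\lambda]$, with $\lambda=2^{-i}\Lambda\ge m$ and $i\ge0$, cover $[m,\Lambda]$. Fix one band, and fix a power of two $t\in[e^{-12L},e^L]$.

Call $k\in\mathcal B$ *marked* if $\nu_k$ is balanced, $I$ is not negligible, $a_k\le2\lambda$, and $t\le G_k(I)<2t$. Put $q=\Lambda^{1/16}=L^{-3}$. We claim that

$$\#\{\text{marked times}\}\lesssim qn. \tag{22}$$

The argument is a discrete analogue of Tanaka's formula for local time.

Let $k_*$ be the last time in $\mathcal B$ at which $I$ is not negligible. If there is no such time, there is nothing to prove. Sums below run over $j_0\le k<k_*$. Put

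$$R=qn\sqrt\lambda\ge L^2/q,\qquad\ell_k=\log(1+\lambda/\mu_k).$$

By Lemma 5(ii) and (21), $\sum\mathbb E_k\ell_{k+1}\lesssim n\sqrt\lambda$. By (C3), also $\sum\ell_k\lesssim n\sqrt\lambda$. Consequently every use of (C1) or (C3) below has error $O(R)$.

*The total negative drift is small.* Since $I$ is not negligible at $k_*$, (20) gives a grid point $s\in[\lambda/2,\lambda]$ with $\log|p_{j_0,k_*}(s)|\ge-CL$. By (C1), (C3), Lemma 5(iii) and (21),

$$-CL\le\log|p_{j_0,k_*}(s)|=\sum W_k(s)+O(R)\le-c\sum D_k+O(R).$$

Thus

$$\sum D_k\lesssim R. \tag{23}$$

*The total Jensen gap is small.* Define the probability measure

$$\pi_k=\frac{t\delta_0+G_k|_I}{t+G_k(I)},$$

and put

$$J_k=\log\int(1-\alpha_ks)^2d\pi_k-2\int\log|1-\alpha_ks|\,d\pi_k\ \ge0.$$

The first term equals $\log\frac{t+G_{k+1}(I)}{t+G_k(I)}$, so its sum is $O(L)$.

The measure $\pi_{k+1}$ is proportional to $(1-\alpha_ks)^2\pi_k$. Its total variation distance from $\pi_k$ is therefore $O(\min\{1,\lambda/\mu_k\})$. Considering separately $w_k\ge\sqrt\Lambda$ and $w_k<\sqrt\Lambda$, Lemma 5(ii) gives

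$$\min\{1,\lambda/\mu_k\}\,\mathbb E_k\ell_{k+1}\lesssim\sqrt\lambda\,\Lambda^{1/4}w_k^{-1/4}.$$

By (21) and (C3), replacing $\pi_{k+1}$ by $\pi_k$ in $\sum\int h(s/\mu_{k+1})\,d\pi_{k+1}$ changes this sum by $O(R)$. Shifting the summation index costs $O(L)$. Hence

$$\begin{aligned}\sum\int\log|1-\alpha_ks|\,d\pi_k&=\sum\int h(s/\mu_k)\,d\pi_k+O(R)\\&=\sum\int h(s/\mu_{k+1})\,d\pi_k+O(R)\\&=\sum\int W_k(s)\,d\pi_k+O(R)\ \ge\ -\sum D_k-O(R).\end{aligned}$$

The last step uses Lemma 5(iii) and $W_k(0)=0$. With (23), this yields

$$\sum J_k\lesssim R. \tag{24}$$

*Marked times create a Jensen gap.* At a marked time, Lemma 5(iv) gives conditional probability $\gtrsim\sqrt\lambda$ that $\alpha_k\le4$ and $\mu_{k+1}\in[\lambda,8\lambda]$. Given this, $\alpha_{k+1}\lambda\in[\frac18,\frac14]$ has conditional probability at least $1/16$.

When both events occur, $G_{k+1}(I)\in[t/2,2t]$, so $\pi_{k+1}(I)\in[\frac13,\frac23]$. The function $(1-\alpha_{k+1}s)^2$ equals $1$ at $0$ and is at most $(15/16)^2$ on $I$. Hence $J_{k+1}\ge c$.

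Apart from membership in the interval $\mathcal B$, being marked is a predictable condition. Applying (C3) to the indicators of the two successive events gives

$$\sqrt\lambda\;\#\{\text{marked times}\}\lesssim\sum J_k+R.$$

Together with (24), this proves (22).

### Conclusion

Let $k\in\mathcal B$ be balanced. Then $\nu_k([m,\Lambda])\ge c_*/2$, so some band is not negligible. Let $(\lambda/2,\lambda]$ be the highest such band. Then $\nu_k((\lambda,1-\eta))\le\eta^2$, and (10) gives

$$a_k\le\lambda+C\Lambda^2m\le2\lambda.$$

So $k$ is marked for this band and some $t$.

There are $O(L)$ bands and $O(L)$ values of $t$. By (22), the number of balanced times in $\mathcal B$ is $O(L^2qn)=O(n/L)$. For large $L_0$ this contradicts Step 4.

The excluded events have total probability at most $e^{-10L}+2^{-100L}\le e^{-2L}$. This proves (18), and with it Theorem 1. ∎

## References

1. H. Akaike, On a successive transformation of probability distribution and its application to the analysis of the optimum gradient method, *Ann. Inst. Statist. Math.* 11 (1959).
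2. L. Pronzato, H. P. Wynn, A. A. Zhigljavsky, Asymptotic behaviour of a family of gradient algorithms in $\mathbb R^d$ and Hilbert spaces, *Math. Program.* 107 (2006); arXiv:0802.4382.
3. M. Raydan, B. F. Svaiter, Relaxed steepest descent and Cauchy–Barzilai–Borwein method, *Comput. Optim. Appl.* 21 (2002).
4. L. MacDonald, R. Murray, R. Tappenden, On a family of relaxed gradient descent methods for strictly convex quadratic minimization, *Comput. Optim. Appl.* (2025).
5. K. van den Doel, U. Ascher, The chaotic nature of faster gradient descent methods, *J. Sci. Comput.* 51 (2012).
6. J.-P. Chehab, G. Kemlin, M. Raydan, Y. Saad, Eigenvector-based acceleration strategies for gradient-type methods, arXiv:2601.11145.
7. A. S. Nemirovsky, D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
8. D. Young, On Richardson's method for solving linear systems with positive definite matrices, *J. Math. and Phys.* 32 (1953).
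9. L. Pronzato, A. Zhigljavsky, Gradient algorithms for quadratic optimization with fast convergence rates, *Comput. Optim. Appl.* 50 (2011).
10. Z. Kalousek, Steepest descent method with random step lengths, *Found. Comput. Math.* 17 (2017).
11. J. M. Altschuler, P. A. Parrilo, Acceleration by random stepsizes: hedging, equalization, and the arcsine stepsize schedule, arXiv:2412.05790.
12. S. J. Schreiber, M. Benaïm, K. A. S. Atchadé, Persistence in fluctuating environments, *J. Math. Biol.* 62 (2011).
13. M. Benaïm, T. Hurth, *Markov Chains on Metric Spaces: A Short Course*, Springer, 2022.
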